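\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cD{{\mathcal D}} \def\cM{{\mathcal M}} \def\cN{{\mathcal N}}
\def\rE{{\mathrm E}} \def\rG{{\mathrm G}}
\def\bbN{{\mathbb N}} \def\bbF{{\mathbb F}} \def\bbG{{\mathbb G}}
\def\Ql{\overline{\mathbb Q}_l}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{A short proof of the geometric Green formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green's formula says that the comultiplication of the Hall algebra of a quiver is multiplicative. Lusztig proved an analogous formula for induction and restriction of the sheaves which give the canonical basis. Fang, Lan and Xiao gave a sheaf-theoretic proof of it for all mixed semisimple complexes. We give a short proof of their theorem. Each summand is recognized on a vector space of block matrices, where the computation consists of base change and one linear projection. The vanishing of extensions between pure complexes then gives the direct sum.
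\end{abstract}

\maketitle

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Let $Q$ be a finite quiver. If $Q$ has no loops, it determines a quantum group, whose negative half $U_v^-$ is a twisted bialgebra. In each realization of $U_v^-$ by representations of $Q$, one has to explain why the comultiplication is multiplicative.

In \cite{Ringel-1990}, Ringel obtained the multiplication by counting submodules over a finite field. In \cite{Green}, Green defined a comultiplication on the whole Hall algebra. Its multiplicativity is the counting identity known as Green's formula.

In \cite{Lusztig-1991}, Lusztig obtained the two operations from functors $\Ind$ and $\Res$ on complexes of sheaves. He computed $\Res\Ind$ on the complexes coming from flag varieties, whose traces of Frobenius lie in the composition subalgebra. The statement which corresponds to the whole Hall algebra is the following main theorem of \cite{FLX}. We write $\{n\}=[n](\frac n2)$; the other symbols are defined in sections 2 and 3.

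\begin{theorem}\label{intro}
Let $Q$ be any finite quiver and $\gamma=\alpha+\beta=\alpha'+\beta'$. For $A\in\cD^{b,ss}_{\rG_\alpha,m}(\rE_\alpha)$ and $B\in\cD^{b,ss}_{\rG_\beta,m}(\rE_\beta)$, the complex $\Res^\gamma_{\alpha',\beta'}\Ind^\gamma_{\alpha,\beta}(A\boxtimes B)$ is isomorphic to
$$\bigoplus_{\lambda=(\alpha_1,\alpha_2,\beta_1,\beta_2)\in\cN}\!\!\!\!\!\!(\Ind^{\alpha'}_{\alpha_1,\beta_1}\boxtimes\Ind^{\beta'}_{\alpha_2,\beta_2})(\tau_\lambda)_!\big(\Res^\alpha_{\alpha_1,\alpha_2}A\boxtimes\Res^\beta_{\beta_1,\beta_2}B\big)\{-(\alpha_2,\beta_1)\}.$$
\end{theorem}

In \cite{XXZ}, Xiao, Xu and Zhao deduced this from Green's formula by comparing traces over all finite extensions of the ground field.

In \cite{FLX}, Fang, Lan and Xiao gave a proof independent of Green's formula. They first split the left hand side, using hyperbolic localization on a variety of pairs and long exact sequences of perverse cohomology. They then identify each summand by constructing morphisms between three auxiliary varieties of framed representations. See \cite{FLW} for quivers with automorphism and \cite{Shen-Xiao} for iterated versions.

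In \cite{Bu-Hennecart}, Bu and Hennecart constructed a Mackey filtration of $\Res\Ind$ for a large class of smooth stacks. They also prove a splitting theorem and discuss quivers, see Theorem 4.13 and Example 5.2 there. Their method stratifies a Steinberg stack, and uses stacks of filtered points, the component lattice and direct images along non-representable morphisms.

The proof given here rests on the following observation (Lemma \ref{slice}). The complex which Lusztig pushes forward to define $\Ind$ is determined by its restriction to a vector space of block triangular matrices, and only the equivariance under block \emph{diagonal} matrices has to be remembered. Each summand can therefore be identified on a vector space. The two sides of the formula lead to the matrices of the shapes
$$\begin{pmatrix}*&0&0&0\\ *&*&0&0\\ *&0&*&0\\ *&*&*&*\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}*&0&0&0\\ *&*&0&0\\ *&0&*&0\\ 0&*&*&*\end{pmatrix},$$
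the first together with a linear map which records the position of a subspace. The complex to be integrated depends neither on this map nor on the corner block, and integrating them out gives a shift. Once the summands are known, their purity is immediate, and so is the splitting.

Thus the auxiliary varieties of \cite{FLX}, its hyperbolic localization on pairs and its long exact sequences are not needed. Neither is the stack theory of \cite{Bu-Hennecart}, nor Green's formula. Besides the equivariant formalism and basic properties of weights, we use only Braden's theorem for a linear action. All it supplies is that $\Res$ preserves purity, a fact which \cite{FLX} already needs in order to define the right hand side.

Several ingredients come from earlier work. The partition by relative position is that of \cite[Section 4]{Lusztig-1991} and \cite{FLX}, and the morphism $f$ of subsection \ref{connection} is the one used in \cite{FLX}. Splitting such filtrations by weights goes back to \cite[Section 3]{Lusztig-1985} and \cite[Section 10.1]{Mars-Springer}. The filtration for arbitrary complexes (Corollary \ref{filtration}) is, up to normalization, the quiver case of the theorem of \cite{Bu-Hennecart}. The corner block plays the role of the extension group in the proofs of Green's formula in \cite{Green,Ringel-1996}. Our contribution is the direct identification of the summands in Proposition \ref{key}.

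Section 2 collects the quoted results, defines the functors and proves Lemma \ref{slice}. Section 3 rewrites the left hand side, then the right hand side, compares them and concludes.

\section{Complexes on varieties of representations, a short review}

Fix $k=\overline{\bbF}_q$, a prime $l\nmid q$ and a square root of $q$ in $\Ql$. All vector spaces, decompositions, varieties, groups and morphisms are defined over $\bbF_q$. All groups are connected and linear.

\subsection{Mixed equivariant complexes}\

For a $G$-variety $X$, let $\cD^b_G(X)$ be the bounded equivariant derived category of constructible $\Ql$-sheaves over $k$. Let $\cM_G(X)$ be the corresponding category of mixed complexes over $\bbF_q$, and let $K\mapsto\overline K$ be the extension of scalars $\cM_G(X)\to\cD^b_G(X)$. As in \cite{FLX}, $\cD^{b,ss}_{G,m}(X)$ is the subcategory of $\cD^b_G(X)$ of mixed semisimple complexes, that is, of those $\overline K$ which are direct sums of shifted simple perverse sheaves.

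We use $f^*$ when $f$ is equivariant with respect to a homomorphism of groups, and $f_!$ only when the same group acts on both sides. These functors satisfy base change and the K\"unneth formula. They commute with restriction to a subgroup and with extension of scalars.

\begin{proposition}[\cite{BL}, Section 2.6, Theorem 3.7.3]\label{equivariant}\

(a) If $p:X\to Y$ is a $G$-equivariant principal $L$-bundle, then $p^*:\cM_G(Y)\to\cM_{L\times G}(X)$ is an equivalence. We denote a quasi-inverse by $p_\flat$.

(b) If $P\subset G$ is a closed subgroup and $Y$ is a $P$-variety, then restriction to $Y$ is an equivalence $\cM_G(G\times_PY)\to\cM_P(Y)$.

(c) If $P$ is a parabolic subgroup of a reductive group, $L$ is a Levi subgroup of $P$ and $Y$ is any $P$-variety, then the forgetful functor $\cM_P(Y)\to\cM_L(Y)$ is fully faithful.
\end{proposition}

These facts do not depend on the ground field. Parts (a) and (b) are descent. By (b), the functor in (c) is the pull-back along the projection $P/L\times Y\to Y$, which is fully faithful because $P/L$ is an affine space.

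\begin{proposition}[\cite{BBD}, 5.1.14, 5.1.15, 5.3.5]\label{weights}\

(a) Purity of weight $\omega$ is preserved by $\{n\}$, extensions, smooth pull-back and proper push-forward, and it can be tested after a smooth surjective pull-back. An external product of pure complexes is pure.

(b) If $K,K'\in\cM_G(X)$ are pure of the same weight, then every morphism $K\to K'[1]$ becomes zero in $\cD^b_G(X)$.

(c) Every perverse sheaf in $\cM_G(X)$ has a canonical finite filtration with pure subquotients.
\end{proposition}

In \cite{BBD} there is no group. We need (b) and (c) only for products of general linear groups. They follow by passing from $X$ to $(X\times S)/G$, where $S$ is a sufficiently acyclic product of Stiefel varieties; this preserves weights and the relevant $\Hom$ spaces.

\begin{corollary}\label{reduction}
Every object of $\cD^{b,ss}_{G,m}(X)$ is a finite direct sum of complexes $\overline K$ with $K$ pure.
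\end{corollary}
\begin{proof}
It is the direct sum of its shifted perverse cohomology sheaves. These are semisimple over $k$, so the filtrations in Proposition \ref{weights}(c) split over $k$.
\end{proof}

\subsection{Hyperbolic localization}\

Let $\bbG_m$ act linearly on a vector space $E=E^-\oplus E^0\oplus E^+$, where the summands have negative, zero and positive weights. Let $\iota:E^0\oplus E^+\to E$ be the inclusion and $\kappa:E^0\oplus E^+\to E^0$ the projection.

\begin{theorem}[\cite{Braden}, Theorem 8 and formula (1)]\label{Braden}
If $K\in\cM_{\bbG_m}(E)$ is pure of weight $\omega$, then so is $\kappa_!\iota^*K$.
\end{theorem}

\subsection{Induction and restriction functors}\

Let $I$ and $H$ be the sets of vertices and arrows of $Q$, an arrow $h$ going from $h'$ to $h''$. For $\nu\in\bbN I$, fix an $I$-graded space $V_\nu$ of dimension vector $\nu$. The group $\rG_\nu=\prod_iGL((V_\nu)_i)$ acts on $\rE_\nu=\bigoplus_h\Hom((V_\nu)_{h'},(V_\nu)_{h''})$ by conjugation. Subspaces of $V_\nu$ are always $I$-graded. Put
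\begin{gather*}
\mu\cdot\nu=\sum_{i\in I}\mu_i\nu_i,\qquad e(\mu,\nu)=\sum_{h\in H}\mu_{h'}\nu_{h''},\qquad c(\mu,\nu)=\mu\cdot\nu+e(\mu,\nu),\\
\langle\mu,\nu\rangle=\mu\cdot\nu-e(\mu,\nu),\qquad(\mu,\nu)=\langle\mu,\nu\rangle+\langle\nu,\mu\rangle.
\end{gather*}

Let $\nu=\nu'+\nu''$ and $L=\rG_{\nu'}\times\rG_{\nu''}$. Lusztig's induction diagram is
$$\rE_{\nu'}\times\rE_{\nu''}\xleftarrow{\ p_1\ }E'_{\nu',\nu''}\xrightarrow{\ p_2\ }E''_{\nu',\nu''}\xrightarrow{\ p_3\ }\rE_\nu.$$
A point of $E''_{\nu',\nu''}$ is a pair $(x,W)$, with $x\in\rE_\nu$ and $W\subset V_\nu$ an $x$-stable subspace of dimension vector $\nu''$. A point of $E'_{\nu',\nu''}$ is such a pair together with graded isomorphisms $\rho_1:V_\nu/W\to V_{\nu'}$ and $\rho_2:W\to V_{\nu''}$. The smooth map $p_1$ transports the quotient and the subrepresentation by $\rho_1$ and $\rho_2$. The forgetful maps $p_2$ and $p_3$ are a principal $L$-bundle and a proper map respectively. For $K\in\cM_L(\rE_{\nu'}\times\rE_{\nu''})$, one sets
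$$\widetilde K=(p_2)_\flat p_1^*K\in\cM_{\rG_\nu}(E''_{\nu',\nu''}),\qquad\Ind^\nu_{\nu',\nu''}K=(p_3)_!\widetilde K\{c(\nu',\nu'')\}.$$

Now choose an identification $V_\nu=V_{\nu'}\oplus V_{\nu''}$; note that $\widetilde K$ was defined without one. Then $L$ is a Levi subgroup of the stabilizer $P\subset\rG_\nu$ of $V_{\nu''}$. Let $F_{\nu',\nu''}\subset\rE_\nu$ be the space of all $x$ for which $V_{\nu''}$ is stable. Lusztig's restriction diagram is
$$\rE_{\nu'}\times\rE_{\nu''}\xleftarrow{\ \kappa\ }F_{\nu',\nu''}\xrightarrow{\ \iota\ }\rE_\nu,$$
where $\kappa$ takes the diagonal blocks and $\iota$ is the inclusion. For $C\in\cM_{\rG_\nu}(\rE_\nu)$, one sets
$$\Res^\nu_{\nu',\nu''}C=\kappa_!\iota^*C\{-\langle\nu',\nu''\rangle\}\in\cM_L(\rE_{\nu'}\times\rE_{\nu''}).$$

The same formulas define the functors over $k$. The functors $\Ind\boxtimes\Ind$ and $\Res\boxtimes\Res$ are given by products of two diagrams. In other words, they are the functors $\Ind$ and $\Res$ of the quiver $Q\sqcup Q$, so the next two lemmas apply to them as well.

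\begin{lemma}\label{pure}
The functors $\Ind$ and $\Res$ preserve purity of weight $\omega$.
\end{lemma}
\begin{proof}
For $\Ind$, use Proposition \ref{weights}(a). For $\Res$, apply Theorem \ref{Braden} to the action of the cocharacter $t\mapsto\mathrm{id}_{V_{\nu'}}\oplus t\,\mathrm{id}_{V_{\nu''}}$ on $\rE_\nu$. Here $E^0=\rE_{\nu'}\times\rE_{\nu''}$ and $E^0\oplus E^+=F_{\nu',\nu''}$.
\end{proof}

\begin{lemma}\label{slice}
Let $\sigma:F_{\nu',\nu''}\to E''_{\nu',\nu''}$ be the map $x\mapsto(x,V_{\nu''})$. A complex $C\in\cM_{\rG_\nu}(E''_{\nu',\nu''})$ is isomorphic to $\widetilde K$ if and only if $\sigma^*C\simeq\kappa^*K$ in $\cM_L(F_{\nu',\nu''})$.
\end{lemma}
\begin{proof}
The map $\sigma':x\mapsto(x,V_{\nu''},\mathrm{id},\mathrm{id})\in E'_{\nu',\nu''}$ is equivariant for the diagonal homomorphism $L\to L\times\rG_\nu$, and $p_2\sigma'=\sigma$, $p_1\sigma'=\kappa$. Pulling back $p_2^*\widetilde K\simeq p_1^*K$ along $\sigma'$ gives $\sigma^*\widetilde K\simeq\kappa^*K$.

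Since $E''_{\nu',\nu''}=\rG_\nu\times_PF_{\nu',\nu''}$, the functor $\sigma^*:\cM_{\rG_\nu}(E''_{\nu',\nu''})\to\cM_L(F_{\nu',\nu''})$ is fully faithful by Proposition \ref{equivariant}(b),(c). Hence $\sigma^*C\simeq\sigma^*\widetilde K$ implies $C\simeq\widetilde K$.
\end{proof}

\section{Main theorem and proof}

Fix $\gamma=\alpha+\beta=\alpha'+\beta'$. Let $\cN$ be the set of solutions $\lambda=(\alpha_1,\alpha_2,\beta_1,\beta_2)\in(\bbN I)^4$ of
$$\alpha=\alpha_1+\alpha_2,\qquad\beta=\beta_1+\beta_2,\qquad\alpha'=\alpha_1+\beta_1,\qquad\beta'=\alpha_2+\beta_2.$$
Let $\tau_\lambda$ exchange the two middle factors of $\rE_{\alpha_1}\times\rE_{\alpha_2}\times\rE_{\beta_1}\times\rE_{\beta_2}$, and put
$$\Phi_\lambda=(\Ind^{\alpha'}_{\alpha_1,\beta_1}\boxtimes\Ind^{\beta'}_{\alpha_2,\beta_2})(\tau_\lambda)_!(\Res^\alpha_{\alpha_1,\alpha_2}\boxtimes\Res^\beta_{\beta_1,\beta_2})\{-(\alpha_2,\beta_1)\}.$$
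By the K\"unneth formula, Theorem \ref{intro} is the following statement.

\begin{theorem}\label{main}
For $A\in\cD^{b,ss}_{\rG_\alpha,m}(\rE_\alpha)$ and $B\in\cD^{b,ss}_{\rG_\beta,m}(\rE_\beta)$, there is an isomorphism
$$\Res^\gamma_{\alpha',\beta'}\Ind^\gamma_{\alpha,\beta}(A\boxtimes B)\simeq\bigoplus_{\lambda\in\cN}\Phi_\lambda(A\boxtimes B)$$
in $\cD^b_{\rG_{\alpha'}\times\rG_{\beta'}}(\rE_{\alpha'}\times\rE_{\beta'})$.
\end{theorem}

In the first three subsections we work over $\bbF_q$ with an arbitrary $K\in\cM_{\rG_\alpha\times\rG_\beta}(\rE_\alpha\times\rE_\beta)$. We fix $V_\gamma=V_{\alpha'}\oplus V_{\beta'}$ and write $L=\rG_{\alpha'}\times\rG_{\beta'}$.

\subsection{The left hand side}\

Let $X\subset E''_{\alpha,\beta}$ consist of the pairs $(x,W)$ with $x\in F_{\alpha',\beta'}$, and let $\pi:X\to\rE_{\alpha'}\times\rE_{\beta'}$ send $(x,W)$ to the two diagonal blocks of $x$. Base change gives
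$$\Res^\gamma_{\alpha',\beta'}\Ind^\gamma_{\alpha,\beta}K\simeq\pi_!(\widetilde K|_X)\{M\},\qquad M=c(\alpha,\beta)-\langle\alpha',\beta'\rangle.$$
For an $L$-stable locally closed subset $X'\subset X$, put $R(X')=(\pi|_{X'})_!(\widetilde K|_{X'})\{M\}$.

The variety $X$ is the disjoint union of the $L$-stable locally closed subsets
$$X_\lambda=\{(x,W)\in X\mid W\cap V_{\beta'}\text{ has dimension vector }\beta_2\},\qquad\lambda\in\cN.$$
List $\cN$ as $\lambda_1,\dots,\lambda_s$ so that the total dimension of $\beta_2$ is non-decreasing. The dimensions of the spaces $(W\cap V_{\beta'})_i$ are upper semicontinuous, so each $X_{\lambda_1}\cup\dots\cup X_{\lambda_n}$ is open in $X$. Put $C_n=R(X_{\lambda_1}\cup\dots\cup X_{\lambda_n})$. Then $C_0=0$ and $C_s\simeq\Res^\gamma_{\alpha',\beta'}\Ind^\gamma_{\alpha,\beta}K$, and the open-closed decompositions give distinguished triangles
\begin{equation}\label{triangle}
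C_{n-1}\longrightarrow C_n\longrightarrow R(X_{\lambda_n})\longrightarrow C_{n-1}[1]
\end{equation}
in $\cM_L(\rE_{\alpha'}\times\rE_{\beta'})$.

\subsection{The right hand side}\

Fix $\lambda\in\cN$ and write $V_1,V_2,V_3,V_4$ for $V_{\alpha_1},V_{\alpha_2},V_{\beta_1},V_{\beta_2}$. Choose identifications
$$V_\alpha=V_1\oplus V_2,\qquad V_\beta=V_3\oplus V_4,\qquad V_{\alpha'}=V_1\oplus V_3,\qquad V_{\beta'}=V_2\oplus V_4.$$
They identify $V_\gamma=V_{\alpha'}\oplus V_{\beta'}$ with $V_\alpha\oplus V_\beta$. An element $x\in\rE_\gamma$ is now a $4\times4$ block matrix, the block $x_{ab}$ going from $V_b$ to $V_a$. Let $T=\rG_{\alpha_1}\times\rG_{\alpha_2}\times\rG_{\beta_1}\times\rG_{\beta_2}\subset\rG_\gamma$ be the block diagonal subgroup.

The elements for which both $V_\beta$ and $V_{\beta'}$ are stable form the vector space
$$Z=\left\{\begin{pmatrix}x_{11}&0&0&0\\x_{21}&x_{22}&0&0\\x_{31}&0&x_{33}&0\\x_{41}&x_{42}&x_{43}&x_{44}\end{pmatrix}\right\}.$$
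We need four $T$-stable subspaces of $Z$. In each of them the diagonal blocks are arbitrary, and the other blocks which may be non-zero are as follows.
$$\begin{array}{l|l}
Y&x_{21},\ x_{43},\ x_{31},\ x_{42}\\
F_1=F_{\alpha_1,\alpha_2}\times F_{\beta_1,\beta_2}\subset\rE_\alpha\times\rE_\beta&x_{21},\ x_{43}\\
F_2=F_{\alpha_1,\beta_1}\times F_{\alpha_2,\beta_2}\subset\rE_{\alpha'}\times\rE_{\beta'}&x_{31},\ x_{42}\\
D=\rE_{\alpha_1}\times\rE_{\alpha_2}\times\rE_{\beta_1}\times\rE_{\beta_2}&\text{none}
\end{array}$$
For $j=1,2$, let $r_j:Y\to F_j$ and $\kappa_j:F_j\to D$ be the projections which erase blocks. The table shows that $Y=F_1\times_DF_2$.

The source and the target of $\tau_\lambda$ are both $D$, with the factors listed in different orders, so we omit $\tau_\lambda$. Put $E''_\lambda=E''_{\alpha_1,\beta_1}\times E''_{\alpha_2,\beta_2}$. Let $p_\lambda:E''_\lambda\to\rE_{\alpha'}\times\rE_{\beta'}$ and $\sigma_\lambda:F_2\to E''_\lambda$ be the maps $p_3$ and $\sigma$ for $Q\sqcup Q$. With
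$$K_\lambda=(\kappa_1)_!(K|_{F_1})\in\cM_T(D),\qquad\widetilde{K_\lambda}\in\cM_L(E''_\lambda),$$
the definitions read
\begin{equation}\label{right}
\Phi_\lambda(K)=(p_\lambda)_!\widetilde{K_\lambda}\{N-(\alpha_2,\beta_1)\},
\end{equation}
where $N=c(\alpha_1,\beta_1)+c(\alpha_2,\beta_2)-\langle\alpha_1,\alpha_2\rangle-\langle\beta_1,\beta_2\rangle$.

\subsection{Comparison of the two sides}\label{connection}\

For $(x,W)\in X_\lambda$, let $(x',x'')=\pi(x,W)$, let $W'$ be the projection of $W$ to $V_{\alpha'}$, and let $W''=W\cap V_{\beta'}$. This defines an $L$-equivariant morphism
$$f:X_\lambda\to E''_\lambda,\qquad(x,W)\mapsto((x',W'),(x'',W'')),$$
such that $p_\lambda f=\pi|_{X_\lambda}$.

\begin{proposition}\label{key}
We have $f_!(\widetilde K|_{X_\lambda})\simeq\widetilde{K_\lambda}\{-2d\}$ in $\cM_L(E''_\lambda)$, where $d=\alpha_2\cdot\beta_1+e(\alpha_1,\beta_2)$.
\end{proposition}
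\begin{proof}
By Lemma \ref{slice} for $Q\sqcup Q$, it suffices to prove that
\begin{equation}\label{goal}
\sigma_\lambda^*f_!(\widetilde K|_{X_\lambda})\simeq\kappa_2^*K_\lambda\{-2d\}\quad\text{in }\cM_T(F_2).
\end{equation}
Let $U\subset\rG_\gamma$ be the group of all $u=1+z$, where $z:V_3\to V_2$ is a graded linear map, extended by zero on the other summands. It is a vector group of dimension $\alpha_2\cdot\beta_1$ normalized by $T$. Consider the $T$-equivariant diagram
$$\begin{tikzcd}
X_\lambda\arrow[dd,"f"']&U\times Z\arrow[l,"\varphi"']\arrow[d,"\theta"]&\\
&Y\arrow[r,"r_1"]\arrow[d,"r_2"]&F_1\arrow[d,"\kappa_1"]\\
E''_\lambda&F_2\arrow[l,"\sigma_\lambda"']\arrow[r,"\kappa_2"]&D
\end{tikzcd}$$
where $\varphi(u,x)=(u.x,uV_\beta)$, and $\theta$ forgets $u$ and erases $x_{41}$. The map $\theta$ is a linear surjection with kernel of dimension $d$, so $\theta_!\theta^*\simeq\{-2d\}$. We have seen that the right square is Cartesian.

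The left rectangle is Cartesian too. Indeed, a point $(y,W)\in X_\lambda$ lies over the image of $\sigma_\lambda$ exactly when $W'=V_3$ and $W''=V_4$. This says that $W/V_4$ is the graph of a map $z:V_3\to V_2$, that is, $W=uV_\beta$ for a unique $u\in U$. Now $u$ acts as the identity on $V_{\beta'}$ and on $V_\gamma/V_{\beta'}$. Hence $(y,uV_\beta)$ belongs to $X$ if and only if $x=u^{-1}.y$ belongs to $Z$, and in that case $\pi(y,uV_\beta)=\pi(x,V_\beta)=r_2\theta(u,x)$.

Next we show that
\begin{equation}\label{constant}
\varphi^*\widetilde K\simeq(r_1\theta)^*(K|_{F_1})\quad\text{in }\cM_T(U\times Z).
\end{equation}
The group $UT$ acts on $U\times Z=UT\times_TZ$. The map $\varphi$ is equivariant for the inclusion $UT\subset\rG_\gamma$, and $r_1\theta$ is equivariant for the quotient $UT\to T$. So both sides of \eqref{constant} are $UT$-equivariant, and by Proposition \ref{equivariant}(b) it is enough to compare them in $\cM_T(\{1\}\times Z)$. There $\varphi$ and $r_1\theta$ are the restrictions to $Z\subset F_{\alpha,\beta}$ of the maps $\sigma$ and $\kappa$ attached to $V_\gamma=V_\alpha\oplus V_\beta$. Since $\sigma^*\widetilde K\simeq\kappa^*K$ by Lemma \ref{slice}, we obtain \eqref{constant}.

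Base change on the left, \eqref{constant}, and base change on the right now give
\begin{align*}
\sigma_\lambda^*f_!(\widetilde K|_{X_\lambda})&\simeq(r_2)_!\theta_!\varphi^*\widetilde K\simeq(r_2)_!\theta_!\theta^*r_1^*(K|_{F_1})\\
&\simeq(r_2)_!r_1^*(K|_{F_1})\{-2d\}\simeq\kappa_2^*(\kappa_1)_!(K|_{F_1})\{-2d\},
\end{align*}
which is \eqref{goal}.
\end{proof}

\begin{corollary}\label{filtration}
For every $K$ and $1\leqslant n\leqslant s$, there is a distinguished triangle
$$C_{n-1}\longrightarrow C_n\longrightarrow\Phi_{\lambda_n}(K)\xrightarrow{\ \delta_n\ }C_{n-1}[1]$$
in $\cM_L(\rE_{\alpha'}\times\rE_{\beta'})$.
\end{corollary}
\begin{proof}
Applying $(p_\lambda)_!$ to Proposition \ref{key} gives $R(X_\lambda)\simeq(p_\lambda)_!\widetilde{K_\lambda}\{M-2d\}$. By bilinearity,
\begin{align*}
M-N&=\big(c(\alpha_1,\beta_2)-\langle\alpha_1,\beta_2\rangle\big)+\big(c(\alpha_2,\beta_1)-\langle\beta_1,\alpha_2\rangle\big)\\
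&=2e(\alpha_1,\beta_2)+2\,\alpha_2\cdot\beta_1-(\alpha_2,\beta_1)=2d-(\alpha_2,\beta_1).
\end{align*}
Hence $R(X_\lambda)\simeq\Phi_\lambda(K)$ by \eqref{right}, and the triangle is \eqref{triangle}.
\end{proof}

\subsection{Proof of the main theorem}\

\begin{proof}[Proof of Theorem \ref{main}]
Both sides are additive in $A$ and in $B$. By Corollary \ref{reduction} and Proposition \ref{weights}(a), we may assume that $A\boxtimes B=\overline K$ with $K$ pure of some weight $\omega$. Every $\Phi_\lambda(K)$ is pure of weight $\omega$ by Lemma \ref{pure}. So is every $C_n$, by Corollary \ref{filtration} and induction on $n$. By Proposition \ref{weights}(b), each $\delta_n$ vanishes over $k$. Thus $\overline{C_n}\simeq\overline{C_{n-1}}\oplus\Phi_{\lambda_n}(\overline K)$ for all $n$, and therefore
$$\Res^\gamma_{\alpha',\beta'}\Ind^\gamma_{\alpha,\beta}\overline K\simeq\overline{C_s}\simeq\bigoplus_{\lambda\in\cN}\Phi_\lambda(\overline K).$$
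This proves the theorem.
\end{proof}

\begin{remark}
Only the final splitting takes place over $k$. The same is true in \cite{FLX}, where it comes from \cite[5.3.8, 5.4.5]{BBD}. Corollary \ref{filtration} holds over $\bbF_q$, so it identifies the summands together with their Weil structures and Tate twists. For pure $K$, the maps $\delta_n$ are zero on perverse cohomology, because they are so over $k$. Hence in each degree the perverse cohomology sheaves of the two sides have the same composition factors over $\bbF_q$. In particular the two sides are isomorphic over $\bbF_q$ whenever they are semisimple over $\bbF_q$.
\end{remark}

\begin{remark}
By Corollary \ref{filtration}, the two sides have the same traces of Frobenius for all mixed $A$ and $B$. For constant sheaves on orbits, extended by zero, this equality is Green's formula in the form used in \cite{XXZ}.

The direct sum, however, does require a hypothesis on $A$ and $B$. Let $Q$ have one vertex and no arrows, let $\alpha=\beta=\alpha'=\beta'=1$, and let $A=B=a_!\Ql$, where $a:\bbG_m\to\mathrm{pt}$ and $\bbG_m$ acts on itself by translation. The left hand side computes the compactly supported cohomology of $E'_{1,1}\simeq(\mathbb A^2\setminus\{0\})\times\bbG_m$, which has total dimension $4$. The right hand side has two summands, each of total dimension $4$.
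\end{remark}

\end{document}
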